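# Exact Determination of the Lorenz System Parameters from the $z$ Waveform, and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the three parameters of the Lorenz system are determined by an arbitrarily short piece of the waveform of its variable $z$. The result holds for all positive parameters and all solutions, except the equilibria and the solutions on the $z$ axis, for which it is false. The waveform is first reduced to an integral equation, which leaves only one parameter to be searched for. The resulting estimate is then shown to have an error at most proportional to the noise. It is also proved that, on a Lorenz attractor, a mismatched response system cannot keep even an approximate projective synchronization. The method is applied to two cryptosystems that transmit $z$.

## 1 Introduction

When the variable $z$ of a Lorenz system drives a copy of the other two equations, the copy follows the drive up to a constant factor. This is projective synchronization (PS) [1]. It underlies the two-channel cryptosystems of Wang and Bu [2] and of Li and Xu [3], where $z$ is public and the parameters act as the key.

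Orue, Alvarez, Pastor, Romera, Montoya and Li [4] attacked both systems. They estimated $r$ from the centres of the attractor's spirals, and then searched the $(\sigma,r)$ plane for the response with the widest "eye aperture". In their simulations, 800 s of waveform left several almost equal candidates, and greater precision required a longer record. The parameter $b$ was not determined and no proof was given. Further numerical attacks followed [5,6].

Most other work on Lorenz parameter determination relies on $x$ or $y$, which give stable synchronization [7,8]. The adaptive method of Maybhate and Amritkar is reported to fail for $z$ [8]. Convergence proofs under nondegeneracy hypotheses were given by Carlson *et al.* [9]. Ahmad, Biswas and Hoffman [10] recently proved uniqueness results and local error bounds with $x$ observed. Differential elimination yields a closed equation for $z$ [11] and can decide identifiability for generic parameters and initial states [12,13]. A generic statement, however, does not cover a prescribed key or an attractor of zero volume. I know of no earlier uniqueness or stability theorem for $z$ alone that covers every key and every solution for which the problem is solvable.

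This work makes two contributions. Sec. 2 gives such a theorem, with a method that finds $\sigma$, $r$ and $b$ from a window of fixed length. Sec. 3 proves a form of the sensitivity to mismatch on which [4] relies. The cryptosystems are treated in Secs. 4 and 5, and Sec. 6 concludes.

## 2 Parameter determination of the Lorenz system

The Lorenz system is

$$\dot x=\sigma(y-x),\qquad \dot y=(r-z)x-y,\qquad \dot z=xy-bz, \tag{1}$$

with $\theta=(\sigma,r,b)\in(0,\infty)^3$. Its solutions are analytic and bounded for $t\ge0$ [14]. The mirror map $S(x,y,z)=(-x,-y,z)$ sends solutions to solutions. Eliminating $y$ gives

$$\ddot x+(\sigma+1)\dot x=-\sigma(z-r+1)x. \tag{2}$$

*Definition 1.* A solution is *nontrivial* if it is not an equilibrium and does not lie on the $z$ axis. In particular, $x\not\equiv0$.

*Remark 1.* The excluded solutions have $z\equiv r-1$ or $z=z(0)e^{-bt}$. No method can obtain $\sigma$ from them.

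Levinson's theorem [15, Ch. 3] will be used in the following form. Let $M$ have distinct real eigenvalues and let $N(t)$ be integrable on a half-line. Then every nonzero solution of $\dot{\mathbf v}=(M+N(t))\mathbf v$ equals $e^{\lambda t}(\mathbf e+o(1))$ at the infinite end, for some eigenvalue $\lambda$ and eigenvector $\mathbf e$ of $M$. For the first two equations of (1) with $z=0$, the eigenvalues satisfy

$$\lambda^2+(\sigma+1)\lambda-\sigma(r-1)=0,\qquad 2\lambda+\sigma+1=\pm\sqrt{(\sigma-1)^2+4\sigma r}\ne0. \tag{3}$$

Both eigenvectors have nonzero first component.

### 2.1 Algebraic properties of the $z$ waveform

Following the usual reduction of the mirror symmetry [16], put $u=x^2$, $v=y^2$ and $w=xy=\dot z+bz$. Then

$$\dot u=2\sigma(w-u),\qquad \dot v=2(r-z)w-2v,\qquad \dot w=\sigma v-(\sigma+1)w+(r-z)u. \tag{4}$$

Let $D=d/dt$. Applying $D+2$ to the last equation removes $v$ and gives $A=uB$, where

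$$A=(D+2)(D+\sigma+1)w+4\sigma(z-r)w,\qquad B=-\dot z+2(\sigma-1)(z-r). \tag{5}$$

*Definition 2.* Given the waveform $z$ and a *trial vector* $\kappa^*=(\sigma^*,r^*,b^*,q^*)\in(0,\infty)^3\times\mathbb R$, put $w^*=\dot z+b^*z$ and define $A^*,B^*$ by (5) with starred quantities. Let $u^*$ solve

$$\dot u^*=2\sigma^*(w^*-u^*),\qquad u^*(0)=q^*+2\sigma^*z(0).$$

The *residual* is $R(\kappa^*)=A^*-u^*B^*$.

The *true vector* $\kappa=(\sigma,r,b,q)$, with $q=x(0)^2-2\sigma z(0)$, satisfies $R(\kappa)=0$. Two lemmas are needed to exclude other zeros.

**Lemma 1.** *Along a nontrivial solution, $z$ is not constant.*

*Proof.* Suppose that $z$ is constant, so that $w=bz$ is constant too. If $w=0$, then $y\equiv0$, since $x\not\equiv0$. Then (1) gives $rx\equiv0$, a contradiction.

If $w\neq0$, then (4) gives $u=w+c_1e^{-2\sigma t}$ and $v=(r-z)w+c_2e^{-2t}$. The identity $uv=w^2$ forces $c_1c_2=0$. Hence one of $u,v$ is constant, and therefore both are. The solution is then an equilibrium. ∎

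Give $x,y,z$ the weights $1,2,2$, and give $z^{(j)}$ the weight $j+2$. The terms of highest weight in (1) form the system

$$\dot X=\sigma Y,\qquad \dot Y=-XZ,\qquad \dot Z=XY. \tag{6}$$

These weights come from the singularity analysis of the Lorenz system [17]. Passing to highest-weight parts is the technique used to classify its invariant algebraic surfaces [18]. Here it is applied to a single, arbitrary solution.

**Lemma 2.** *For every nontrivial solution of (1) there is a local complex solution of (6), with $Z$ nonconstant, that has the following property. If a polynomial in $z,\dot z,\ddot z,\dots$ of weight at most $n$ vanishes along the solution, then its part of weight $n$ vanishes when $z$ is replaced by $Z$. Moreover,*

$$\dot Z^2=f(Z),\qquad f\text{ a cubic with leading coefficient }-2\sigma. \tag{7}$$

*Proof.* Let $L$ and $L_0$ be the derivations of $\mathbb C[x,y,z]$ defined by (1) and (6). If $P$ has weight at most $n$, with weight-$n$ part $P_n$, then $LP$ has weight at most $n+1$, with weight-$(n+1)$ part $L_0P_n$. Since $z^{(j)}=L^jz$, it suffices to prove the property for polynomials in $x,y,z$.

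Let $\mathfrak p$ be the ideal of polynomials vanishing along the solution. It is prime, by analyticity, and it is stable under $L$. Its zero set $V$ has dimension at least one. Let $\mathfrak p_0$ be the ideal generated by the highest-weight parts of the elements of $\mathfrak p$, and let $V_0$ be its zero set. Then $\mathfrak p_0$ is stable under $L_0$. By Taylor's formula, a solution of (6) that starts in $V_0$ stays in $V_0$.

The equilibria of (6) form the two lines $Y=XZ=0$. Every other solution has nonconstant $Z$. Indeed, $XY\equiv0$ implies $Y\equiv0$, and then $XZ\equiv0$. So it is enough to find a point of $V_0$ off these lines.

The ring $\mathbb C[x,y,z]/\mathfrak p_0$ is the graded ring associated with the weight filtration of $\mathbb C[x,y,z]/\mathfrak p$. Hence $\dim V_0=\dim V$, and the required point exists if $\dim V\ge2$.

Suppose that $V$ is a curve. By Lemma 1, $z$ has a pole at some point of its smooth projective model. Let $\tau$ be a local parameter there, and let $\deg$ denote pole order, with zeros counted negatively. The derivation $L$ acts as $h(\tau)\,d/d\tau$, where $h$ has order $1-m$ for some integer $m$. Thus

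$$\deg Lg\le\deg g+m,\qquad\text{with equality if }\deg g\ne0.$$

Since $x\not\equiv 0$, Eq. (2) gives $0<\deg z\le\max(m,2m)$, so $m>0$. Next, $xy=Lz+bz$ has degree $\deg z+m$, while $\sigma y=Lx+\sigma x$ has degree at most $\deg x+m$. Therefore $2\deg x\ge\deg z>0$.

It follows that $\deg y=\deg x+m$ and $\deg L^2x=\deg x+2m$. Now (2) gives $\deg z=2m$, and the degree of $xy$ gives $\deg x=m$. Hence

$$x\sim X_0\tau^{-m},\qquad y\sim Y_0\tau^{-2m},\qquad z\sim Z_0\tau^{-2m},\qquad X_0Y_0Z_0\ne0.$$

For $P\in\mathfrak p$ of weight $n$, the coefficient of $\tau^{-nm}$ in $P(x,y,z)=0$ is $P_n(X_0,Y_0,Z_0)$. So $(X_0,Y_0,Z_0)$ is the required point.

Finally, $c_1=X^2-2\sigma Z$ and $c_2=Y^2+Z^2$ are constant along (6). Thus $\dot Z^2=X^2Y^2=(2\sigma Z+c_1)(c_2-Z^2)$. ∎

### 2.2 Reduction of the parameter search space

The residual contains derivatives of $z$. They can be removed by integration, a device that goes back to Shinbrot [19]. The stars on the trial quantities are omitted in Eqs. (8) and (9) and in the formulas between them.

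The function $Q=u-2\sigma z$ satisfies $\dot Q=-2\sigma Q+2\sigma(b-2\sigma)z$ and $Q(0)=q$. Using $Q\dot z=D(Qz)-\dot Qz$ in (5) gives

$$R=p(D)z+\sigma(3D+2b+4)z^2+(D+2)(Qz)+2(\sigma-1)rQ, \tag{8}$$

where

$$p(D)=\sum_{k=0}^3p_kD^k=(D+2)(D+\sigma+1)(D+b)-4\sigma r(D+b+1-\sigma).$$

Fix a window $[0,T]$ and let $J$ denote integration from $0$. The data are two continuous functions $I_1,I_2$ that approximate $Jz$ and $J(z^2)$. From them compute

$$\xi=I_1-2\sigma\int_0^te^{-2\sigma(t-s)}I_1(s)\,ds,\qquad Q=qe^{-2\sigma t}+2\sigma(b-2\sigma)\xi,$$

$$W=q\left[e^{-2\sigma t}I_1+2\sigma J(e^{-2\sigma t}I_1)\right]+\sigma(b-2\sigma)\left[\xi^2+4\sigma J(\xi^2)\right].$$

For exact data, $\dot\xi+2\sigma\xi=z$ and $\xi(0)=0$. So $Q$ is the function introduced above, and $W=J(Qz)$.

Let $\Pi$ be the orthogonal projection of $L^2(0,T)$ onto the complement of the polynomials of degree at most three. The *integrated residual* is

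$$\mathcal R=\Pi\Big[\sum_{k=0}^3p_kJ^{3-k}I_1+\sigma\big(3J^2+(2b+4)J^3\big)I_2+(J^2+2J^3)W+2(\sigma-1)rJ^4Q\Big]. \tag{9}$$

For exact data $\mathcal R=\Pi J^4R$, because $\Pi$ removes all boundary terms. The operator $\Pi J^4$ is injective on continuous functions, so no information is lost.

For fixed $\sigma^*$, the function $\mathcal R$ is a linear combination of six functions, with coefficients

$$1,\quad b^*,\quad q^*,\quad r^*,\quad r^*b^*,\quad r^*q^*.$$

Hence $\|\mathcal R\|^2$ is a quartic polynomial in three variables, given by a $6\times6$ Gram matrix. Minimizing it over a box is an algebraic problem of fixed size. Only $\sigma^*$ has to be searched for.

### 2.3 Accurate parameter determination

**Theorem 1.** *Consider any positive parameters, any nontrivial solution and any $T>0$.*

*(a) The true vector is the only trial vector with $R(\kappa^*)=0$ on $[0,T]$.*

*(b) The derivative of $\kappa^*\mapsto R(\kappa^*)|_{[0,T]}$ at the true vector is injective.*

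*In particular, $z|_{[0,T]}$ determines $\sigma,r,b$, and it determines $(x,y)$ up to a common sign.*

*Proof.* Define

$$E(\theta^*)=\dot A^*B^*-A^*\dot B^*+2\sigma^*B^*(A^*-w^*B^*).$$

Substituting $A^*=u^*B^*+R$ and using the equation for $u^*$ gives

$$E(\theta^*)=\dot RB^*-R\dot B^*+2\sigma^*B^*R. \tag{10}$$

By its definition, $E$ is a polynomial in $\theta^*$ and $z,\dots,z^{(4)}$. The leading terms of its factors are

$$A^*=\big(z^{(3)}+4\sigma^*z\dot z\big)+\big((b^*+\sigma^*+3)\ddot z+4\sigma^*b^*z^2\big)+\cdots,$$

$$B^*=-\dot z+2(\sigma^*-1)z+\cdots.$$

Multiplying out,

$$E(\theta^*)=\big(\ddot z\,z^{(3)}-\dot z\,z^{(4)}-6\sigma^*\dot z^3\big)+b^*F+G+(\text{weight}\le7). \tag{11}$$

The first bracket has weight 9. The terms $F$ and $G$ have weight 8 and involve neither $r^*$ nor $b^*$, and

$$F=\ddot z^2-\dot z\,z^{(3)}-10\sigma^*z\dot z^2+4\sigma^*z^2\ddot z.$$

The two claims are proved together. For (a), let $\delta$ denote the difference between the values at a zero $\kappa^*$ and at $\kappa$. For (b), let $\delta$ denote the derivative at $\kappa$ along a vector of the kernel. In both cases $R(\kappa)=0$ and $\delta R=0$, so (10) gives $\delta E=0$. These identities hold for all $t\ge0$ by analyticity. It must be shown that $\delta\kappa=0$.

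*Step 1: $\delta\sigma=0$.* The weight-9 part of $\delta E$ is $-6\,\delta\sigma\,\dot z^3$. Lemma 2 gives $\delta\sigma\,\dot Z^3=0$, and $Z$ is not constant.

*Step 2: $\delta b=0$.* Now $\delta E$ has weight at most 8, and its weight-8 part is $\delta b\,F$. By (7), $\ddot Z=f'/2$ and $Z^{(3)}=f''\dot Z/2$. So on $Z$ the expression $F$ becomes

$$\tfrac14f'^2-\tfrac12ff''-10\sigma Zf+2\sigma Z^2f'.$$

This is a polynomial in $Z$ whose coefficient of $Z^4$ is $(9-12+20-12)\sigma^2=5\sigma^2\neq0$. It cannot vanish on a nonconstant function, so Lemma 2 gives $\delta b=0$.

*Step 3: $\delta r=\delta q=0$.* We now have

$$\delta u=\delta q\,e^{-2\sigma t},\qquad \delta A=-4\sigma w\,\delta r,\qquad \delta B=-2(\sigma-1)\,\delta r.$$

Since $4\sigma w=2\dot u+4\sigma u$, the equation $\delta R=0$ reads

$$2\,\delta r\,\big(\dot u+(\sigma+1)u\big)+\delta q\,e^{-2\sigma t}\bar B=0,\qquad \bar B=-\dot z+2(\sigma-1)(z-\bar r).$$

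Here $\bar r=r^*$ in case (a) and $\bar r=r$ in case (b), so $\bar r>0$. By Lemma 2, $\bar B\not\equiv0$. Hence $\delta r=0$ implies $\delta q=0$.

Suppose that $\delta r\neq0$. Then, for some constant $C$,

$$\dot u+(\sigma+1)u=Ce^{-2\sigma t}\bar B. \tag{12}$$

As $\bar B$ is bounded, $u$ and $\dot u$ decay exponentially. The same follows for $w$, and then for $z$ and $\dot z$. By Levinson's theorem, $x\sim ce^{\lambda t}$ with $c\ne0$ and $\lambda$ as in (3), and

$$\dot u+(\sigma+1)u\sim c^2(2\lambda+\sigma+1)e^{2\lambda t}.$$

In particular, $C\ne0$.

If $\sigma\ne1$, then $\bar B$ has a nonzero limit, and (12) forces $\lambda=-\sigma$. But the polynomial in (3) takes the value $-\sigma r\neq0$ at $-\sigma$. This is a contradiction.

If $\sigma=1$, then (4) and (12) give $2(\dot z+bz)=-Ce^{-2t}\dot z$. Thus, for large $t$,

$$z=Kg^{-b/2},\qquad g=2e^{2t}+C,\qquad K\neq0.$$

The function $\varphi=e^tx$ satisfies $\ddot\varphi=(r-z)\varphi$ by (2), and $D(\varphi^2)=-C\dot z$ by (12). So $\varphi$ is bounded. Since $\varphi\sim ce^{\pm\sqrt r\,t}$, it tends to zero, and therefore $\varphi^2=-Cz$. With $n=b/4$, this makes $\varphi$ proportional to $g^{-n}$. Using $\dot g=2(g-C)$, we obtain

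$$r-Kg^{-2n}=\frac{\ddot\varphi}{\varphi}=4n^2-\frac{4n(2n+1)C}{g}+\frac{4n(n+1)C^2}{g^2}.$$

The right side contains two different nonconstant powers of $g$, and the left side only one. This contradiction completes the proof of (a) and (b).

Finally, any other Lorenz solution with the same waveform provides a zero of $R$. By (a), it has the same parameters and the same $u=x^2$. Analyticity then determines $x$ up to one sign, and $y=x+\dot x/\sigma$. ∎

*Remark 2.* Sontag [20] proved the following for an analytic family of outputs that depends on $d$ unknowns, with experiments ranging over a connected analytic manifold. Almost every set of $2d+1$ experiments separates all pairs that any experiment separates. Here $d=6$, counting the initial state. So, for almost every choice of 13 instants in $(0,T)$, the exact values of $z$ at those instants determine the parameters of every nontrivial solution.

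### 2.4 Noisy waveforms

Let $\mathcal K$ be a compact set of pairs $(\theta,\mathbf p)$ of parameters and initial states whose solutions are nontrivial. For example, one may take the points of a compact attractor from which $z$ varies by at least a fixed positive amount during the window. Let $\Xi$ be a compact box of trial vectors containing all the corresponding true vectors. The data error is

$$\varepsilon=\|I_1-Jz\|_\infty+\|I_2-J(z^2)\|_\infty .$$

**Theorem 2.** *There are constants $c,C>0$, depending only on $T,\mathcal K,\Xi$, with the following properties.*

*(a) For $(\theta,\mathbf p)\in\mathcal K$, $\kappa^*\in\Xi$ and $\varepsilon\le1$,*

$$c|\kappa^*-\kappa|-C\varepsilon\le\|\mathcal R(\kappa^*)\|\le C|\kappa^*-\kappa|+C\varepsilon. \tag{13}$$

*Hence every minimizer $\hat\kappa$ of $\|\mathcal R\|$ over $\Xi$ satisfies $|\hat\kappa-\kappa|\le2C\varepsilon/c$.*

*(b) For any two elements of $\mathcal K$,*

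$$|\theta-\tilde\theta|+\min\{|\mathbf p-\tilde{\mathbf p}|,|\mathbf p-S\tilde{\mathbf p}|\}\le C\|z-\tilde z\|_{L^2(0,T)}.$$

*Proof.* (a) Formula (9) is Lipschitz in $(I_1,I_2)$ on bounded sets, uniformly for $\kappa^*\in\Xi$. So it suffices to treat exact data. Then $\mathcal R$ is a $C^1$ function of $(\theta,\mathbf p,\kappa^*)$ that vanishes at $\kappa^*=\kappa$, which gives the upper bound.

If the lower bound failed, there would be a sequence along which $\|\mathcal R(\kappa_j^*)\|/|\kappa_j^*-\kappa_j|\to0$. Pass to a subsequence along which $(\theta_j,\mathbf p_j)$, $\kappa_j^*$ and the unit vectors in the direction of $\kappa_j^*-\kappa_j$ all converge. By Theorem 1(a), $\kappa_j^*$ and $\kappa_j$ have the same limit. The limiting unit vector then lies in the kernel of the derivative, contrary to Theorem 1(b).

(b) The map $(\theta,\mathbf p)\mapsto z$ is injective modulo $S$, by Theorem 1. Its derivative is also injective. Indeed, if $\delta z\equiv0$, differentiating $R(\kappa)=0$ and using Theorem 1(b) gives $\delta\kappa=0$. Then $2x\,\delta x=\delta u=0$, so $\delta x\equiv0$ and $\delta y\equiv0$. The compactness argument of (a) now applies, after replacing $\tilde{\mathbf p}_j$ by $S\tilde{\mathbf p}_j$ if necessary. ∎

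The parameters can therefore be found with the following algorithm:

1. compute $I_1$ and $I_2$ on the window,
2. place $N+1$ equally spaced values of $\sigma^*$ in the current search interval, of length $\ell$,
3. for each of them, minimize the quartic of Sec. 2.2 over the remaining three sides of $\Xi$,
4. retain the best vector $\hat\kappa$, keep the part of the interval within $\ell/4$ of $\hat\sigma$, and return to step 2.

If the interval contains $\sigma$, then (13) gives $c|\hat\kappa-\kappa|\le C\ell/N+2C\varepsilon$. Take $N\ge8C/c$. While $\ell\ge16C\varepsilon/c$, the error is at most $\ell/4$, so the next interval still contains $\sigma$. Stop after the first round with $\ell<16C\varepsilon/c$. The error is then $O(\varepsilon)$, after $O(\log(1/\varepsilon))$ rounds on the same window.

**Corollary.** *Suppose that $\zeta_j=z(jh)+e_j$, $0\le j\le n$, are observed, where $h=T/n$. Let the errors $e_j$ be independent, with zero mean and variance at most $s^2$. Let $I_1,I_2$ be the piecewise linear functions that start at zero and have increments $h\zeta_j$ and $h\zeta_j\zeta_{j+1}$. Then, for every fixed noise level $s$, any minimizer satisfies $\mathbb E|\hat\kappa-\kappa|=O(n^{-1/2})$, uniformly on $\mathcal K$.*

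*Proof.* Apart from a quadrature error $O(h)$, the data errors are $h$ times the partial sums of

$$e_j,\qquad z(jh)e_{j+1},\qquad z((j+1)h)e_j,\qquad e_je_{j+1}.$$

Each partial sum is a martingale with variance $O(n)$. Doob's inequality gives $\mathbb E\varepsilon=O(n^{-1/2})$. By Theorem 2, $|\hat\kappa-\kappa|=O(\varepsilon)$ when $\varepsilon\le1$. The same bound holds for $\varepsilon>1$ because $\Xi$ is bounded. ∎

## 3 Projective synchronization with mismatched parameters

The search in [4] uses the response system

$$\dot x_r=\sigma^*(y_r-x_r),\qquad \dot y_r=(r^*-z)x_r-y_r. \tag{14}$$

It relies on the numerical observation that a wrong pair $(\sigma^*,r^*)$ eventually loses the drive. Some hypothesis on the drive is needed for this. At a nonzero equilibrium, for instance, every $\sigma^*$ synchronizes when $r^*=r$.

*Definition 3.* Let $r>1$. A solution of (1) is *of Lorenz type* if its $\omega$-limit set $\Omega$ contains a $C^1$ arc that crosses the stable manifold $W^s(0)$ transversally, at a point other than the origin.

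In a Lorenz attractor, the return map stretches unstable arcs until they cross $W^s(0)$. So the definition covers every solution whose $\omega$-limit set is such an attractor. This includes the attractor established by Tucker for $(10,28,8/3)$ [21].

*Definition 4.* A nonzero response is *approximately synchronized* if both of the following are bounded for $t\ge0$:

- the logarithm of the amplitude ratio $|(x_r,y_r)|/|(x,y)|$,
- the difference between the numbers of zeros of $x_r$ and of $x$ in $[0,t]$.

The bounds may be arbitrarily large.

**Theorem 3.** *Let the drive be of Lorenz type, with $\sigma<r$, and let $0<\sigma^*<r^*$. If (14) has an approximately synchronized solution, then $(\sigma^*,r^*)=(\sigma,r)$.*

The range of trial values contains the search region $0<\sigma^*<r^*-3$ of [4].

*Proof.* Let $\lambda>0$ be the larger root of (3), and let $\lambda^*$ be the larger root for the response. The amplitude condition will give $\lambda^*=\lambda$. A Sturm comparison by means of Prüfer angles [15, Ch. 8] will then give $\sigma^*=\sigma$.

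*Step 1: the amplitudes.* Points of the arc near the crossing pass close to the origin. They leave it along opposite branches of $W^u(0)$, according to their side of $W^s(0)$. Hence $\Omega$ contains both branches.

Take a limit of time translates of the drive and the response. This gives a response driven by one of the branches, with the same bounds on the amplitude ratio. As $t\to-\infty$ on that branch, $z$ decays exponentially and $|(x,y)|$ is comparable to $e^{\lambda t}$. By Levinson's theorem, $\lambda$ is an eigenvalue of (14) at $z=0$. The smaller eigenvalue is negative, so $\lambda^*=\lambda$.

Put $\rho=r+(\sigma-1)^2/(4\sigma)$ and $\mu=2\lambda+1$. Eq. (3) gives

$$\rho=\frac{(\sigma+\mu)^2}{4\sigma}.$$

The inequality $\sigma<r\le\rho$ then implies $\sigma<\mu$. The same relations hold for the response, with the same $\mu$. The function $\sigma\mapsto(\sigma+\mu)^2/(4\sigma)$ decreases strictly on $(0,\mu)$. So, if the two parameter pairs differ, the two systems can be numbered so that

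$$\sigma_1>\sigma_2,\qquad\rho_1<\rho_2.$$

*Step 2: the angles.* For each system, choose a continuous angle $\vartheta$ such that $(\sin\vartheta,\cos\vartheta)$ points along $\big(x,\;y-\frac{\sigma-1}{2\sigma}x\big)$. A direct calculation gives

$$\dot\vartheta_i=\sigma_i\cos^2\vartheta_i+(z-\rho_i)\sin^2\vartheta_i. \tag{15}$$

Each angle crosses the multiples of $\pi$ upwards, exactly at the zeros of the first coordinate. Hence $\Delta=\vartheta_1-\vartheta_2$ is bounded. By (15), $\dot\Delta>0$ whenever $\Delta\in\pi\mathbb Z$, so each multiple of $\pi$ is crossed at most once. After shifting $\vartheta_1$ by a multiple of $\pi$,

$$0<\Delta<\pi\qquad\text{for all large }t. \tag{16}$$

For $z=0$ and modulo $\pi$, Eq. (15) has an attracting rest point $a_i=\arctan\sqrt{\sigma_i/\rho_i}$ and a repelling one $\pi-a_i$. They are the unstable and stable eigendirections, respectively, and $0<a_2<a_1<\pi/2$.

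Fix a small $\gamma>0$ with $2\gamma<a_1-a_2$. By the sign of (15), there are $z_0,t_0>0$ such that the following hold on any interval of length at least $t_0$ on which $|z|\le z_0$:

- (i) if $\vartheta_i$ starts at or above $\pi-a_i+\gamma$, it ends at or above $\pi+a_i-\gamma$;
- (ii) if $\vartheta_i$ starts at or below $\pi-a_i-\gamma$, it ends at or below $a_i+\gamma$;
- (iii) $\vartheta_i$ cannot leave $[a_i-\gamma,\pi+a_i+\gamma]$.

*Step 3: passages near the origin.* Write $a$ for the $a_i$ of the drive. The crossing point is not on the $z$ axis, because $\Omega$ is bounded and invariant. Along its forward orbit, the angle therefore tends to $\pi-a$ modulo $\pi$, by Levinson's theorem.

Move the arc forward with the flow until the crossing point is close enough to the origin. Nearby points of the arc then start with angle within $\gamma$ of $\pi-a$. They keep $|z|<z_0$ for longer than $t_0$, and arrive near one of the two local branches of $W^u(0)$. By (iii), the final angle is within $\gamma$ of $a$ on one side of the crossing. On the other side it is within $\gamma$ of $\pi+a$.

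These orbit segments lie in $\Omega$. So the drive makes both kinds of passage at arbitrarily late times, with both angles read after subtracting a common multiple of $\pi$.

If the drive is system 2, use a passage of the first kind. At its start, $\vartheta_1>\vartheta_2\ge\pi-a_2-\gamma\ge\pi-a_1+\gamma$, so (i) applies to $\vartheta_1$.

If the drive is system 1, use a passage of the second kind. At its start, $\vartheta_2<\vartheta_1\le\pi-a_1+\gamma\le\pi-a_2-\gamma$, so (ii) applies to $\vartheta_2$.

In either case, the passage ends with $\vartheta_1\ge\pi+a_1-\gamma$ and $\vartheta_2\le a_2+\gamma$. Then $\Delta>\pi$, which contradicts (16). ∎

*Remark 3.* Theorem 3 concerns the loss of synchronization, and not the particular eye aperture statistic of [4]. Definition 3 has not been verified here for the two keys used in that paper. Neither Sec. 2 nor the attacks below depend on it.

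## 4 Application to the multiplexed two-channel cryptosystem

In the scheme of Wang and Bu [2], as described in [4], time is divided into slots of length $\Delta t$. At the start of slot $n$, the sender's vector $(x,y)$ is reset to $i_n(x_c,y_c)$. Here $i_n$ is the plaintext value and $(x_c,y_c)$ is an auxiliary response. The ciphertext carries $x$ during a short time $\delta t$. For the rest of the slot it carries $z$, while the sender evolves freely under (1).

By Theorem 1, **one slot with a nontrivial solution determines the whole key** $(\sigma,r,b)$. In the published example, the usable part of a slot lasts $\Delta t-\delta t=0.19$ time units. The intruder can then run the receiver with its correct parameters.

The argument uses no continuity between slots. It therefore applies equally to analog plaintexts, for which the resets alter $z$ and the complete record is no longer a single Lorenz waveform.

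## 5 Application to the cryptosystem with two separate channels

The Lorenz scheme of Li and Xu [3] transmits $z$ and $U=x+y+m$, where $m$ is the plaintext. Its receiver also needs a secret scaling factor. This factor was estimated in [4] by an average that assumes a plaintext of zero mean.

By Theorem 1, any window of a nontrivial solution gives $x+y$ up to sign, with no scaling factor. The two candidate plaintexts $U\mp(x+y)$ are $m$ and $m+2(x+y)$. If $\|m\|<\|x+y\|$ on the window, then

$$\|m+2(x+y)\|\ge2\|x+y\|-\|m\|>\|m\|.$$

The plaintext is thus the candidate of smaller norm, whatever its mean or spectrum.

If $z$ is noisy, a least-squares fit over $\mathcal K$ recovers $\pm(x+y)$ with an error proportional to the $L^2$ norm of the noise, by Theorem 2(b). Each window is treated separately. As long as the windows start in $\mathcal K$, the error does not grow with the length of the message.

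## 6 Conclusion

Any window of the $z$ waveform determines all three Lorenz parameters, and the state up to mirror symmetry. The only exceptions are the equilibria and the $z$ axis. The determination needs no derivatives of the data and a search in only one variable. It is Lipschitz stable on compact sets of nontrivial solutions, so cryptosystems that transmit $z$ disclose their key. For drives of Lorenz type, no wrong pair with $0<\sigma^*<r^*$ gives even approximate projective synchronization.

The constants of Theorem 2 come from compactness and have not been computed; they may be large for short windows. No simulations were performed, and no claim is made about the accuracy attainable at a particular noise level.
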